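\documentclass[12pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Up}{Up}
\DeclareMathOperator{\Odd}{Odd}
\DeclareMathOperator{\Pc}{Pc}
\newcommand{\cC}{\mathcal C}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\head}[1]{\medskip\noindent{\bf #1:}}

\begin{document}
\title{Intrinsic sets of reflections and strong rigidity\\ in arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given a Coxeter system $(W,S)$, call $J\subseteq S$ intrinsic if every Coxeter generating set of $W$ contains a conjugate of $J$. We determine the diagrams for which all finite subsets of $S$ are intrinsic, and those for which $S$ is intrinsic. The second result classifies the strongly rigid Coxeter systems of arbitrary rank, countable or not.
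\end{abstract}

\section{Introduction}

Consider a Coxeter system $(W,S)$ of arbitrary rank. We say that $J\subseteq S$ is {\sl intrinsic} if every Coxeter generating set of $W$ contains a conjugate of $J$. Thus $\{s\}$ is intrinsic when $s$ is an intrinsic reflection in the sense of M\"uhlherr and Nuida \cite{MN}, and $S$ is intrinsic when $(W,S)$ is {\sl strongly rigid}. We solve the following problem.

\head{Problem} Decide from the diagram whether all finite subsets of $S$ are intrinsic, and whether $S$ is intrinsic.

\medskip\noindent
The main theorem of \cite{MN} treats a single right-angled generator, in arbitrary rank. Its stated motivation is the classification of strongly rigid systems. The question for a single generator has since been answered completely, by Howlett, M\"uhlherr and Nuida \cite{HMN} in finite rank and by M\"uhlherr and Nuida \cite{MN2} in general. We ask for the stronger conclusion that one conjugating element serves many generators at once.

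In finite rank the strongly rigid systems are classified in \cite{HMN}, building on the theorem of Caprace and Przytycki on twist-rigid groups \cite{CP}. Fioravanti \cite{Fi} has recently proved the twist conjecture, again in finite rank. In infinite rank, the earlier results on strong rigidity that we know of concern special classes. The 2-spherical systems are studied in \cite{MN2}. For right-angled systems, Hyttinen and Paolini \cite{HP} observed that the finite rank criterion no longer suffices and gave sufficient conditions, and Paolini and Rabideau \cite{PR} treated the countable case. The related question of conjugacy of root bases in infinite rank is studied by Dyer \cite{Dy2}.

\subsection*{Intrinsic reflections}

Distinct $s,t\in S$ are {\sl adjacent}, or {\sl neighbours}, if the order $m_{st}$ of $st$ is finite. The words {\sl path} and {\sl connected} refer to adjacency, and the empty set is connected. The word {\sl component} always means irreducible component. For $K\subseteq S$ put $W_K=\gen K$ and
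\[
K^\perp=\{t\in S\mid m_{tk}=2\text{ for all }k\in K\},\qquad \Omega(K)=S\setminus(K\cup K^\perp).
\]
The set $K$ is {\sl spherical} if $W_K$ is finite, and then $w_K$ is its longest element. It is {\sl 2-spherical} if its elements are pairwise adjacent. Types are named as in \cite{MN}, with $D_3=A_3$.

Let $\Odd(s)$ be the set of elements of $S$ joined to $s$ by a path with odd labels; these are the conjugates of $s$ in $S$. Let $E(s)$ consist of the elements of $\Odd(s)$ and their neighbours. An {\sl $s$-component} is a spherical component of $E(s)$ not containing $s$.

The generator $s$ is {\sl right-angled} if it commutes with its neighbours. In that case a {\sl blowing down generator} for $s$ is an element $a$ of an $s$-component $C$ of type $I_2(2n+1)$ or $D_{2n+1}$, $n\ge1$, such that $b=w_Caw_C$ differs from $a$ and no connected subset of $\Omega(\{s\})$ contains both a neighbour of $a$ and a neighbour of $b$. We shall use the main result of \cite{MN} and a fact from its introduction.

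\head{Fact 1} A right-angled generator $s$ is intrinsic exactly when all $s$-components have trivial center and $s$ has no blowing down generator.

\head{Fact 2} Let $S$ be irreducible and spherical. If $W$ has trivial center and $S$ is not of type $A_5$, or if $S$ is of type $A_1$, $H_3$, $E_7$ or $I_2(4n)$, then every element of $S$ is intrinsic. Otherwise none is.

\subsection*{The main result}

An irreducible spherical set $K$ is a {\sl pendant} with {\sl hinge} $k\in K$ if $\Omega(K)\neq\emptyset$ and every $x\in\Omega(K)$ satisfies $m_{xk}=\infty$ and commutes with $K\setminus\{k\}$. Consider the following conditions on the diagram.

\begin{itemize}
\item[(R1)] For every $s\in S$, all $s$-components have trivial center.
\item[(R2)] No right-angled generator has a blowing down generator.
\item[(R3)] $\Omega(K)$ is connected for every irreducible spherical $K\subseteq S$.
\item[(R4)] Every spherical component of $S$ has type $A_n$ ($n\ne5$), $C_2$, $D_{2n+1}$, $E_6$ or $E_7$. There is no pendant of any of these kinds:
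\begin{itemize}
\item type $H_3$, $H_4$, or $I_2(m)$ with $m\ge5$;
\item type $C_n$, $n\geq3$, hinged at the end vertex which lies on the edge labelled $4$;
\item type $C_3$, hinged at the middle vertex.
\end{itemize}
\item[(R5)] There is no infinite $X\subseteq S$ such that each $s\in S$ commutes with all but finitely many elements of $X$.
\end{itemize}

\head{Main result} {\sl Let $(W,S)$ be any Coxeter system.
\begin{itemize}
\item[(A)] All finite subsets of $S$ are intrinsic if and only if (R1)--(R4) hold. This is also equivalent to all subsets with at most two elements being intrinsic.
\item[(B)] $(W,S)$ is strongly rigid if and only if (R1)--(R5) hold.
\end{itemize}}

\subsection*{Some consequences and remarks}

\noindent{\bf Special classes:} An irreducible, non-spherical, 2-spherical system satisfies (R1)--(R4), so it is strongly rigid exactly when (R5) holds. A right-angled system is strongly rigid exactly when (R5) holds, each $\Omega(\{s\})$ is connected, and no $\{s\}^\perp$ has a component of type $A_1$.

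\head{Countable and uncountable rank} If $F^\perp=\emptyset$ for some finite $F\subseteq S$, then (R5) holds. For countable $S$ the converse is true: otherwise exhaust $S$ by finite sets $F_n$ and pick $x_n\in F_n^\perp$. This should be compared with the finite-star-base property of \cite{PR}. The converse fails for uncountable $S$. Take a graph in which, for any disjoint countable sets of vertices, some further vertex is adjacent to all of the first set and none of the second. Its right-angled system satisfies (R1)--(R5), although $F^\perp\ne\emptyset$ for all finite $F$. The countable random graph satisfies only (R1)--(R4).

\head{Finite subdiagrams} Condition (R3) is the twist-rigidity of \cite{CP}. One cannot simply apply \cite{CP} to large finite subsets of $S$. For example, to the end vertex $u$ of a one-sided infinite diagram of type $A$ attach two vertices $s,t$ with $m_{su}=m_{tu}=3$ and $m_{st}=\infty$. Then (R1)--(R4) hold, but (R3) fails in every finite subdiagram containing $s,t,u$.

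\head{Individual subsets} We do not decide which particular subsets with two or more elements are intrinsic in a system violating one of (R1)--(R4), nor which infinite proper subsets are intrinsic when (R5) fails.

\subsection*{Organisation of the paper}

Section 2 collects preliminaries and Section 3 shows that the conditions are necessary. Section 4 shows that (R1)--(R4) force every Coxeter generating set $R$ to have the same reflections as $S$. In Sections 5--7 we choose a root of $(W,R)$ for each $s\in S$ in a coherent way. Section 8 concludes.

The plan of choosing half-spaces by means of markers comes from \cite{CP}, where it is traced back to M\"uhlherr and Weidmann. The new tool is the alternating sum of Lemma \ref{sum}, which replaces the hierarchies of \cite{CP}. It turns an inconsistent root into a higher inconsistent root whose wall separates the {\sl same} two points. Two points are separated by only finitely many walls, whatever the rank, and this ends the argument.

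\section{Coxeter systems}

``Almost all'' means all but finitely many, and direct products are restricted. Every finite subgroup $U$ of $W$ lies in a smallest parabolic subgroup $\Pc_S(U)$, which is finite \cite[Section 2]{MN}.

\subsection*{Roots}

Let $V$ be the geometric representation, with basis $(\alpha_s)_{s\in S}$ and form $B(\alpha_s,\alpha_t)=-\cos(\pi/m_{st})$. Let $\Phi\supseteq\Phi^+$ be the roots and the positive roots, and define $V_K,\Phi_K,\Phi_K^+$ likewise for $K\subseteq S$. A root $\beta$ has a reflection $r_\beta$, a support $\supp\beta=\supp r_\beta\subseteq S$, and a height $\hgt\beta$, the sum of its coefficients. A vector $v\in V_K$ is {\sl dominant} if $B(v,\alpha_x)\geq0$ for all $x\in K$. A finite irreducible set is {\sl indefinite} if it is neither spherical nor affine. This is so whenever it properly contains a non-spherical set.

The following facts are standard; see \cite{Hu,Kr}, and \cite{Br} for (i), \cite{Vi} for (iii), \cite{De,Dy} for (v).

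\begin{lemma}\label{std}
\begin{itemize}
\item[(i)] The support of a root is irreducible, and its non-zero coefficients have absolute value at least $1$. Distinct reflections $r_\beta,r_\gamma$ generate an infinite group if and only if $|B(\beta,\gamma)|\ge1$.
\item[(ii)] For finite $K$, only finitely many roots in $\Phi_K^+$ have height below a given bound.
\item[(iii)] Let $K$ be finite and irreducible. If some dominant $v\in V_K$ has positive coefficients and is not orthogonal to $V_K$, then $K$ is spherical. If $K$ is spherical, all coefficients of a non-zero dominant vector are positive. If $K$ is indefinite, some $v\in V_K$ with positive coefficients has $B(v,\alpha_x)<0$ for all $x\in K$.
\item[(iv)] If $D$ is a maximal spherical subset of a finite set $K$, then $W_D$ is a maximal finite subgroup of $W_K$.
\item[(v)] A subgroup $G$ generated by reflections has a canonical Coxeter generating set $S(G)\supseteq S\cap G$, whose reflections are the reflections of $W$ lying in $G$. If the product of two elements of $S(G)$ has finite order $m$, their positive roots have inner product $-\cos(\pi/m)$.
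\end{itemize}
\end{lemma}

For $\beta\in\Phi^+$ with support $K$ put
\[
\Up(\beta)=\{x\in S\mid B(\beta,\alpha_x)<0\},
\]
so that $\Up(\beta)\setminus K=\Omega(K)$. We say that $x$ {\sl marks} $\beta$ if $B(\beta,\alpha_x)\le-1$. Then $\gen{x,r_\beta}$ is infinite. By (i), $x\notin K$ marks $\beta$ whenever $m_{xy}=\infty$ for some $y\in K$.

\subsection*{The cone}

Let $\cC$ be the set of linear forms on $V$ which are positive on almost all positive roots. It is convex and $W$-invariant, and {\sl any two of its points have the same sign on almost all roots}. Write $\cC^U$ for the set of points fixed by $U$.

\begin{lemma}\label{side}
Let $U\le W$ be finite. Then $\cC^U\neq\emptyset$. If $\gen{U,r_\beta}$ is infinite, all points of $\cC^U$ have the same non-zero sign on $\beta$. This sign is positive if $\beta\in\Phi^+$ and $U=W_D$ with $D\subseteq S$.
\end{lemma}

\begin{proof}
Averaging $\hgt$ over $U$ gives a fixed point. Each $f\in\cC$ can be moved by $W$ to a form which is non-negative on all $\alpha_s$. The stabilizer of such a form is $W_J$, where $J$ is the set of $s$ such that it vanishes on $\alpha_s$. Here $\Phi_J$ is finite, so all stabilizers are finite. Hence no point of the convex set $\cC^U$ vanishes on $\beta$. For the last assertion use the form with value $0$ on $\alpha_s$ for $s\in D$ and value $1$ on the other $\alpha_s$.
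\end{proof}

\subsection*{Two consequences of (R3)}

\begin{lemma}\label{pendant}
Assume (R3). Let $K$ be irreducible and spherical with $\Omega(K)\ne\emptyset$. If $k\in K$ has no neighbour in $\Omega(K)$, then $K$ is a pendant with hinge $k$.
\end{lemma}

\begin{proof}
For a component $L$ of $K\setminus\{k\}$ we have $k\in\Omega(L)\subseteq\{k\}\cup\Omega(K)$. By connectedness $\Omega(L)=\{k\}$. Hence $\Omega(K)\subseteq L^\perp$.
\end{proof}

The exceptional situation in the next lemma corresponds to move M4 of \cite{CP}.

\begin{lemma}\label{shadow}
Assume (R3). Let $\beta\in\Phi^+$ have non-spherical support $K$, and put $D=K\setminus\Up(\beta)$. Then $D$ is spherical. If $m\in\Omega(K)$ is not joined to $K\setminus D$ by a path in $\Up(\beta)$, then $m\in D^\perp$ and $D$ is a maximal spherical subset of $K$.
\end{lemma}

\begin{proof}
Let $L$ be a component of $D$ and $v$ the part of $\beta$ supported on $L$. For $x\in L$ we have $B(v,\alpha_x)\ge B(\beta,\alpha_x)\ge0$. For some $x$ one inequality is strict: the first if $L\ne K$, the second if $L=K$. So $L$ is spherical by Lemma \ref{std}(iii).

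Now let $L\subseteq K$ be any irreducible spherical set with $D\subseteq L\cup L^\perp$. Then $\Omega(L)$ is a connected subset of $\Up(\beta)$ which meets $K$. Thus $m\notin\Omega(L)$, that is, $m\in L^\perp$. Applied to the components of $D$ this gives $m\in D^\perp$. If $D\cup\{y\}$ were spherical for some $y\in K\setminus D$, we could apply it to the component containing $y$. Then $m$ would be adjacent to $y$, contrary to hypothesis.
\end{proof}

\section{Coxeter generating sets}

This section proves the easier direction. Transvections, twists, angle deformations and blowing up are known constructions; see \cite{BMMN,MM,MN,HMN}.

\begin{prop}\label{nec}
If all subsets of $S$ with at most two elements are intrinsic, then (R1)--(R4) hold. If $S$ is intrinsic, (R5) holds as well.
\end{prop}

\begin{proof}
(R1) Let $C$ be an $s$-component with $w_C$ central in $W_C$. Send $t$ to $tw_C$ for $t\in\Odd(s)$ and fix the other generators. The element $w_C$ commutes with $E(s)$, and all finite labels between $\Odd(s)$ and its complement are even. So this defines an automorphism $\theta$ with $\theta^2=1$. Since $sw_C$ is not a reflection for $S$, the element $s$ is not a reflection for $\theta(S)$.

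(R2) follows from Fact 1.

(R3) Suppose $\Omega(K)=X\sqcup Y$, with no adjacencies between $X$ and $Y$, and let $x\in X$, $y\in Y$. Then $R=(S\setminus Y)\cup w_KYw_K$ is a Coxeter generating set in which $x$ and $y'=w_Kyw_K$ are not adjacent \cite[Theorem 4.5]{BMMN}. Work in the root system of $R$. The projection of $\alpha_{y'}$ to $V_K$ is $-\lambda$, with $\lambda\ne0$ dominant. So $y$ has the root $w_K\alpha_{y'}=\alpha_{y'}+(\lambda-w_K\lambda)$, where the bracket has positive coefficients on all of $K$. Its inner product with $\alpha_x$ is less than $-1$. Hence $\{x,y\}$ is not conjugate into $R$.

(R4) Let $K$ be a spherical component or a pendant with hinge $k$, and let $K'$ be a Coxeter generating set of $W_K$. In the pendant case suppose that $W_{K\setminus\{k\}}$ is parabolic for $K'$, and conjugate $K'$ so that it is standard. Then $K'\cup(S\setminus K)$ is a Coxeter generating set of $W$. For a pendant this follows from \cite[Proposition 3.3]{MN}, because $W$ is the amalgam of $W_K\times W_{K^\perp}$ and $W_{K\setminus\{k\}}\times W_{S\setminus K}$ over $W_{K\setminus\{k\}}\times W_{K^\perp}$. We give a suitable $K'$ for each forbidden type.

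Suppose that $s,t\in K$ have $m=m_{st}$ equal to $5$ or at least $7$. Apply to the geometric representation of $W_K$ a Galois automorphism moving $\cos(2\pi/m)$. We get another faithful real reflection representation, in which $W_{K\setminus\{k\}}$ is still the stabilizer of a vector, hence parabolic. Let $K'$ be a set of simple reflections for it. The roots of $s,t$ no longer have inner product $\pm\cos(\pi/m)$, so $\{s,t\}$ is not intrinsic.

The remaining forbidden components are covered by Fact 2. Let $K$ be a pendant of type $I_2(6)$, or of type $C_n$ hinged at the end on the edge labelled $4$. Let $a\in K$ be the element not commuting with $k$. For $I_2(6)$ and for odd $n$, take $K'=(K\setminus\{k\})\cup\{kak,w_K\}$, of type $A_2\times A_1$ or $D_n\times A_1$. For even $n\ge4$, take the image of $K$ under the involutory automorphism $k\mapsto kw_K$ fixing $K\setminus\{k\}$. In both cases $k$ is not a reflection for $K'$.

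Finally let $K=\{b,k,a\}$ have type $C_3$, with roots proportional to $e_1$, $e_2-e_1$, $e_3-e_2$. Let $\theta$ be the involutory automorphism which fixes $b$ and multiplies $k$ and $a$ by $w_K=-1$. If $a'$ is the reflection in $e_2+e_3$, then $\gen{a',b}$ is parabolic and $\theta\gen{a',b}=\gen{a,b}$. So we may take $K'=\theta(K)$, for which $a$ is not a reflection.

(R5) Suppose $X$ violates (R5). Choose distinct, pairwise commuting $x_1,x_2,\ldots\in X$. On each element of $W$, conjugation by $x_1\cdots x_n$ is eventually independent of $n$. The limit is an automorphism $\theta$ with $\theta^2=1$. Suppose $g\theta(S)g^{-1}=S$, where $g\in W_F$ and $F$ is finite. Choose $x_n\in F^\perp$. By (R1) it is not central, so some $y\in S$ does not commute with it, and $y\notin F$. The support of $\theta(y)$ contains $y$ and $x_n$. So does the support of $g\theta(y)g^{-1}$, a contradiction.
\end{proof}

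\section{Intrinsic reflections}

\noindent{\bf Convention:} In Sections 4--7 we assume (R1)--(R4).

\medskip\noindent
Our first task is the following statement. It falls within the scope of \cite{MN2}, but (R3) allows a short direct proof.

\begin{prop}\label{refl}
Every $s\in S$ is intrinsic.
\end{prop}

We use a variant of the finite continuation of \cite{FHM,MN2}. For a reflection $t$, let $G(t)$ be the set of $x\in W$ such that $\gen{U,x}$ is finite for every finite subgroup $U\ni t$, and $x$ has finitely many conjugates under $C_W(t)$. This is a locally finite subgroup normalized by $C_W(t)$.

Let $R$ be any Coxeter generating set and let $H\le G(t)$ be finite. Then $\Pc_R(H)\le G(t)$. Indeed, $U$ and $\Pc_R(H)$ lie in the finite group $\Pc_R(\gen{U,H})$, and a subgroup of finite index in $C_W(t)$ centralizes $H$ and so normalizes $\Pc_R(H)$. In particular $G(t)$ is generated by $R$-reflections, and also by $S$-reflections.

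\begin{lemma}\label{supp}
Let $s\in S$, let $L\ni s$ be spherical and let $r\in G(s)$ be a reflection. Then $L\cup\supp r$ is spherical.
\end{lemma}

\begin{proof}
Enlarge $L$ to a maximal spherical subset $D$ of $L\cup\supp r$. As $\gen{W_D,r}$ is finite, Lemma \ref{std}(iv) gives $r\in W_D$.
\end{proof}

Call two reflections {\sl linked} if they lie in a common finite irreducible parabolic subgroup.

\begin{lemma}\label{unlinked}
If a reflection $r\in G(s)$ is not linked to $s\in S$, then $r\in W_C\le G(s)$ for some $s$-component $C$.
\end{lemma}

\begin{proof}
Let $Z(s)$ be the set of these reflections, and let $r\in Z(s)$. If $y=s$ or $3\le m_{sy}<\infty$, then $\{s,y\}\cup\supp r$ is spherical. As $r$ is not linked to $s$, we get $\supp r\subseteq\{s,y\}^\perp$. For odd $m_{sy}$ an element of $\gen{s,y}$ conjugates $s$ to $y$ and fixes $r$. Thus $Z:=Z(s)$ equals $Z(t)$ for all $t\in\Odd(s)$.

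Suppose $y\in E(s)$ does not commute with $r\in Z$. Choose $t\in\Odd(s)$ with $m_{ty}<\infty$. By the previous paragraph $m_{ty}=2$. So $yry\in G(t)$, and $y\in\Pc_S(\gen{r,yry})\le G(t)$. If a finite irreducible parabolic subgroup $P$ contained $y$ and $t$, then $r,y,t$ would lie in one irreducible factor of the finite group $\Pc_S(\gen{P,r})$. Hence $y\in Z$.

Some element of $\supp r$ equals $r$ or fails to commute with it. It follows that the whole component $C$ of $E(s)$ containing $\supp r$ lies in $Z$. Thus $s\notin C$ and $W_C\le G(s)\cap C_W(s)$. So $W_C$ is locally finite with finite conjugacy classes. If $C$ were infinite, its elements would have conjugates with arbitrarily large support. Therefore $C$ is spherical.
\end{proof}

\begin{lemma}\label{struct}
Suppose that $s\in S$ lies in no spherical component of $S$. After replacing $s$ by an element of $\Odd(s)$, we have $G(s)=G_0\times\Pi$ with $G_0\le W_K$ and $\Pi\le W_{K^\perp}$ for some $K\ni s$. Here $\Pi$ is a direct product of groups $W_C$ for $s$-components $C$, and $G_0$ is one of the following:
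\begin{itemize}
\item[(i)] $\gen s$;
\item[(ii)] $\gen{s,s'}$, where $s,s'$ commute and are interchanged by an element of $W$;
\item[(iii)] a dihedral group of order $8$ in which $s$ is a non-central element.
\end{itemize}
\end{lemma}

\begin{proof}
If no reflection $r\ne s$ of $G(s)$ is linked to $s$, take $K=\{s\}$ and use Lemma \ref{unlinked}. Otherwise some irreducible spherical standard subgroup contains a conjugate $t$ of $s$ and a reflection $r\in G(t)\setminus\{t\}$. Enlarge its generating set to a maximal irreducible set $K$ all of whose finite subsets are spherical.

{\sl Suppose $K$ is infinite.} Then $K$ is one of the infinite diagrams of type $A$, $C$ or $D$ \cite[Proposition 1]{Nu}, and $W_K$ acts by finitary signed permutations. The group $C_W(t)$ contains all finitary permutations of the coordinates not occurring in the root of $t$. So a root of a reflection in $G(t)\cap W_K$ involves only coordinates occurring in the root of $t$. Hence $K$ has type $C$ or $D$, the root of $t$ is proportional to some $e_i\pm e_j$, and $G(t)\cap W_K$ has the form (ii) or (iii).

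Number $K=\{y_1,y_2,\dots\}$ so that $y_n$ is the reflection in $e_n-e_{n-1}$ for $n\ge2$, and put $K_n=\{y_1,\dots,y_n\}$. Let $n\ge9$. The group $G(y_n)$ contains the reflection in $e_n+e_{n-1}$, which has support $K_n$. By Lemma \ref{supp}, $K_n\cup\{z\}$ is spherical for each neighbour $z$ of $y_n$. By the list of spherical diagrams, $z\notin\Omega(K_{n-1})$. So (R3) gives $\Omega(K_{n-1})=\{y_n\}$. As $n$ is arbitrary, $K$ is a component of $S$, and $s\in K$.

{\sl Suppose $K$ is finite.} Project a root of $r$ orthogonally to the hyperplane of $t$ in $V_K$. Choose a chamber which has this hyperplane as a wall and contains the projection in its closure. After conjugation it is the fundamental chamber and $t=k\in K$. The projection is dominant and non-zero, so $\{k\}\cup\supp r=K$ by Lemma \ref{std}(iii). By Lemma \ref{supp} and maximality, $k$ has no neighbour in $\Omega(K)$. Thus $K$ is a pendant with hinge $k$, by Lemma \ref{pendant}. Replace $s$ by $k$, and put $G_0=G(s)\cap W_K$.

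If $k$ lies on no odd edge, then $K$ has type $C_2$ by (R4), and $G_0$ is as claimed. Otherwise let $\omega$ be the fundamental weight of $k$, and let $O$ be the set of vectors in $W_K\omega$ orthogonal to $\alpha_k$. It is non-empty. For $m\in\Omega(K)$ and $\gamma\in\Phi_K$, the group $\gen{m,r_\gamma}$ is finite exactly when $\gamma\perp\omega$. Apply the definition of $G(s)$ to the groups $\gen{s,wmw^{-1}}$, $w\in W_K$. It shows that the roots of reflections in $G_0$ are orthogonal to $O$. Since $G_0\ne\gen s$, the set $O$ does not span $\alpha_k^\perp$.

This excludes $E_6,E_7,E_8,F_4$, where the stabilizer of a root acts irreducibly on the orthogonal hyperplane. In the classical types choose coordinates with $\alpha_k$ proportional to $e_1-e_2$. Up to scaling, $W_K\omega$ is one of the following sets, and $O$ is its subset where $x_1=x_2$.
\begin{itemize}
\item Type $A_n$: the $0,1$-vectors with $j$ ones, modulo constants, where by symmetry $j\le(n+1)/2$. Here $O$ spans unless $(n,j)=(3,2)$, which is the case $D_3$, $j=1$ of the next item.
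\item Types $C_n$ ($j\le n-1$) and $D_n$ ($j\le n-2$): the vectors with $j$ entries $\pm1$ and all others $0$. Here $O$ spans unless $j=1$ or $(n,j)=(3,2)$, and the latter is forbidden by (R4).
\item Type $D_n$: the $\pm1$-vectors of a given parity. Here $O$ spans if $n\ge5$, and $n=4$ is equivalent to the case $j=1$ by triality.
\end{itemize}
In the remaining case $j=1$, the set $O$ spans $\gen{e_3,\dots,e_n}$. So the roots of $G_0$ involve only $e_1,e_2$, and (ii) or (iii) holds. In (ii), changing the signs of $e_2,e_3$ interchanges $s$ and $s'$.

In both cases the neighbours of $s$ lie in $K\cup K^\perp$. By Lemma \ref{supp}, each reflection of $G(s)$ lies in $W_K$ or in $W_{K^\perp}$. Those in $W_{K^\perp}$ are not linked to $s$: every irreducible spherical set meeting $K$ is contained in $K$, and no element of $K$ is conjugate to an element of $S\setminus K$. Lemma \ref{unlinked} now gives $\Pi$.
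\end{proof}

\head{Proof of Proposition \ref{refl}} Let $R$ be a Coxeter generating set. By Fact 1 we may assume that $s$ is not right-angled.

Suppose first that $s$ lies in a spherical component $K$. By Fact 2 and (R4), it suffices to show that $W_K$ is parabolic for $R$. We may assume $K\ne S$. Then all spherical components of $S$ have trivial center, by (R1). Their product $N$ is the subgroup generated by all finite normal subgroups of $W$, because the parabolic closure of such a subgroup is a product of spherical components. So $N$ is also the product of the groups $P_i$ generated by the spherical components of $R$. All these factors are centerless, hence directly indecomposable \cite[Corollary 3.8]{MN}. As $W_K$ is a centralizer in $N$, it is the product of the groups $W_K\cap P_i$. So it lies in one $P_i$, and by symmetry it equals $P_i$.

Now let $G=G(s)=G_0\times\Pi$ be as in Lemma \ref{struct}. By (R1), $Z(G)=Z(G_0)$. As an $R$-reflection subgroup, $G$ is a direct product of irreducible factors $P_i$. They are finite, since $G$ is locally finite with finite conjugacy classes. They are $R$-parabolic, since $\Pc_R(P_i)\le G$.

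In case (iii), just one factor $P$ has non-trivial center, say $\gen z$. The conjugates of $s$ in $G$ are $s$ and $sz$. So $s$ projects trivially to the other factors, and $s\in P$. In the reflection representation of $P$ we have $z=-1$, and some reflection conjugates $s$ to $-s$. It interchanges the two eigenspaces of $s$. This forces the dimension to be $2$, and $s$ is an $R$-reflection.

In cases (i) and (ii), let $\epsilon:W\to\{\pm1\}$ be the homomorphism with value $-1$ on $\Odd(s)$ and $1$ on the rest of $S$. It is trivial on $\Pi$. Since $s\in Z(G)$, some factor $P$ has a central element $z$ with $\epsilon(z)=-1$. Then $z$ is $s$ or $s'$, and we are done if $P$ has rank one. Suppose that its rank is larger.

We claim that $C_W(\sigma)$ normalizes $P$ whenever $\sigma\in P$ and $\epsilon(\sigma)=-1$. Write $\sigma=u\rho$ with $u\in\{s,s'\}$ and $\rho\in\Pi$. The only conjugate of $s$ in $\Pc_S(\sigma)=\gen u\times\Pc_S(\rho)$ is $u$, so $C_W(\sigma)\le C_W(u)$. In case (ii), $s$ and $s'$ are the only conjugates of $s$ in $G$. So $C_W(s)\le C_W(s')$, with equality by symmetry. Thus $C_W(\sigma)$ normalizes $G$ and permutes its factors. The claim follows.

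Since $s$ is not right-angled, $z$ is non-central in some finite subgroup. So $P=\Pc_R(z)$ is properly contained in a finite irreducible $R$-parabolic subgroup. After conjugating $R$ we have $P=\gen J$, where $J\subsetneq J\cup\{r\}\subseteq R$ are irreducible and spherical. The element $r$ does not normalize $P$, and it commutes with all elements of $J$ except one, say $j$. By the claim, $j$ is the only element of $J$ with $\epsilon(j)=-1$. So $j$ lies on no odd edge of $J$, and $J$ has type $C_n$ or $I_2(2n)$. Moreover $\epsilon(z)=(-1)^n$, so $n$ is odd. As $r$ is attached to $j$, the set $J$ has type $C_3$ and $J\cup\{r\}$ has type $F_4$. In this group of type $F_4$, the centralizer of $j$ and the normalizer of $P$ both have order $96$. By the claim they coincide. This is absurd, since $j$ is not central in $P$. \qed

\section{Frames}

\noindent{\bf Convention:} From now on $R$ is a Coxeter generating set of $W$. By Proposition \ref{refl} and \cite[Lemma 3.5]{MN}, $R$ and $S$ have the same reflections. We write $V',B',\Phi',\cC',\hgt'$ for the objects attached to $R$.

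\medskip\noindent
If $U$ is finite, $t$ is a reflection and $\gen{U,t}$ is infinite, let $H(t,U)\in\Phi'$ be the root of $t$ on which the points of $\cC'^U$ are positive (Lemma \ref{side}). We abbreviate $H(t,\gen x)$ to $H(t,x)$. The root $H(t,U)$ does not change when $U$ is enlarged to another finite group. Hence $H(t,x)=H(t,y)$ for adjacent $x,y\in S$, when both are defined.

We need two results about finite rank. Part (i) below is the main theorem of Caprace and M\"uhlherr \cite{CM}, applied to $W_F$. Part (ii) says that 2-geometric sets are geometric. It is due to H\'ee and to Howlett, Rowley and Taylor \cite{HRT}; see \cite[Fact 1.6]{CM}.

\begin{prop}\label{cited}
A finite set $F\subseteq S$ is conjugate in $W_F$ to the canonical generating set $R(W_F)$ in each of the following cases.
\begin{itemize}
\item[(i)] $F$ is irreducible, 2-spherical and non-spherical.
\item[(ii)] There are roots $a_s\in\Phi'$ of the elements $s\in F$ such that $B'(a_s,a_t)=-\cos(\pi/m_{st})$ if $m_{st}<\infty$, and $a_s=H(s,t)$ if $m_{st}=\infty$.
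\end{itemize}
\end{prop}

A {\sl frame} on $L\subseteq S$ is a linear map $\varphi:V_L\to V'$ which preserves the forms and sends each $\alpha_s$ to an $R$-root of $s$. It is $W_L$-equivariant, so $\varphi(\beta)$ is an $R$-root of $r_\beta$ for all $\beta\in\Phi_L$. On an irreducible set a frame is unique up to sign.

Call $\varphi$ {\sl positive} if, for each finite $F\subseteq L$ and each $f\in\cC'$, we have $f(\varphi\beta)>0$ for almost all $\beta\in\Phi_F^+$. It is enough to check one $f$. A finite irreducible non-spherical set $K$ has at most one positive frame, which we denote by $\varphi_K$. These frames are compatible with inclusions. If $K$ is also 2-spherical, then $\varphi_K$ exists, by Proposition \ref{cited}(i) and Lemma \ref{std}(v).

\begin{lemma}\label{pos}
Let $\varphi$ be a positive frame on $L$, let $U\le W_L$ be finite, and let $\beta\in\Phi_L$ with $\gen{U,r_\beta}$ infinite. Then $\sgn f(\varphi\beta)=\sgn g(\beta)$ for $f\in\cC'^U$ and $g\in\cC^U$. In particular $H(r_\beta,U)=\varphi(\beta)$ if $\beta$ is positive and $U=W_D$ with $D\subseteq L$.
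\end{lemma}

\begin{proof}
Choose a finite $F\subseteq L$ with $\gen{U,r_\beta}\le W_F$. The restrictions of $f\circ\varphi$ and $g$ are $U$-fixed points in the cone of $(W_F,F)$. Apply Lemma \ref{side}.
\end{proof}

\begin{lemma}\label{almost}
Let $\varphi$ be a positive frame on $L$, let $J\subseteq L$ be indefinite and let $f\in\cC'$. Then $f(\varphi\beta)>0$ for almost all $\beta\in\Phi_L^+$ with $\supp\beta\not\subseteq J^\perp$.
\end{lemma}

\begin{proof}
By Lemma \ref{std}(iii) and scaling, there is $\delta\in V_J$ with $B(\delta,\alpha_x)\le-1$ for all $x\in S\setminus J^\perp$.

The convex hull of $\Phi_J$ is $V_J$. Otherwise some linear form $\lambda\ne0$ on $V_J$ is bounded on $\Phi_J=-\Phi_J$. If $\lambda(\alpha_x)\ne0$, then $B(\alpha_x,\cdot)$ is bounded too, being a multiple of $\lambda-\lambda\circ x$. Repeating this and using irreducibility, we see that $B(\alpha_y,\cdot)$ is bounded for all $y\in J$. But $B(\delta,\gamma)\le-\hgt\gamma$ for $\gamma\in\Phi_J^+$, which contradicts Lemma \ref{std}(ii).

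So $\delta$ is a convex combination of roots $\gamma_1,\dots,\gamma_n\in\Phi_J$. Choose $f_i\in\cC'$ and $g_i\in\cC$ fixed by $r_{\gamma_i}$. Each $\beta$ in question has $B(\delta,\beta)\le-1$, so $B(\gamma_i,\beta)\le-1$ for some $i$. Unless $\beta=-\gamma_i$, Lemma \ref{pos} gives $\sgn f_i(\varphi\beta)=\sgn g_i(\beta)$. Finally, for almost all $\beta$, all $g_i(\beta)$ are positive and all $f_i(\varphi\beta)$ have the sign of $f(\varphi\beta)$.
\end{proof}

\begin{lemma}\label{frames}
Every irreducible 2-spherical subset of $S$ has a frame.
\end{lemma}

\begin{proof}
By uniqueness up to sign it suffices to treat finite sets, and the non-spherical ones are done. A spherical irreducible diagram is a tree. So it suffices to show that the $R$-roots of adjacent $s,t$ have inner product $\pm\cos(\pi/m_{st})$. This is automatic if $m_{st}\in\{2,3,4,6\}$.

Otherwise take a maximal irreducible spherical $K\supseteq\{s,t\}$. It has type $I_2(m_{st})$, $H_3$ or $H_4$. If $K\cup\{x\}$ is 2-spherical for some $x\in\Omega(K)$, we use $\varphi_{K\cup\{x\}}$. So assume that this never happens. Then every $x\in\Omega(K)$ marks every root in the set $\Sigma$ of positive roots with support $K$. By (R4) and Lemma \ref{pendant}, every $y\in K$ has a neighbour in $\Omega(K)$. By (R3), the root $h(\beta)=H(r_\beta,x)$ is independent of $x\in\Omega(K)$, for $\beta\in\Sigma$. Hence each $y\in K$ fixes a point $f_y\in\cC'$ which is positive on all $h(\beta)$.

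If $|K|=2$, restrict these forms to the plane spanned by the $R$-roots of $s$ and $t$. The segment from $f_s$ to $f_t$ meets no mirror of $W_K$ except those of $s$ and $t$. So these two mirrors are consecutive, as required.

Let $K=\{s_1,\dots,s_n\}$ be of type $H_n$, numbered along the diagram with $m_{s_1s_2}=5$. Put $\tau=(1+\sqrt5)/2$ and $\bar\tau=(1-\sqrt5)/2$. If the assertion fails, we can choose $R$-roots $a_i$ of $s_i$ with $2B'(a_1,a_2)=-\bar\tau$ and $2B'(a_i,a_{i+1})=-1$ for $i\geq2$. Galois conjugation of coefficients then gives an equivariant map $\beta=\sum c_i\alpha_{s_i}\mapsto\bar\beta=\sum\bar c_ia_i$ from $\Phi_K$ to $\Phi'$.

Write $h(\beta)=\varepsilon(\beta)\bar\beta$. If $\beta,y\beta\in\Sigma$, evaluation at $f_y$ gives $\varepsilon(y\beta)=\varepsilon(\beta)$. Repeatedly applying elements of $K\cap\Up(\beta)$ leads within $\Sigma$ to the unique dominant root. So $\varepsilon$ is constant, and $f_s$ has constant non-zero sign on the $\bar\beta$. With $v=\alpha_{s_2}+\dots+\alpha_{s_n}$, however, $\Sigma$ contains
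\[
\beta_1=\alpha_{s_1}+\tau v,\qquad\beta_2=\tau\alpha_{s_1}+v,\qquad\beta_3=\tau\alpha_{s_1}+\tau v,
\]
and $\bar\beta_1+\bar\beta_2+|\bar\tau|\bar\beta_3=0$. This is a contradiction.
\end{proof}

\section{An alternating sum}

Let $\Delta$ be the set of positive roots with 2-spherical support. For $x\in\Up(\beta)$ we have $x\beta=\beta+c\alpha_x$ with $c>0$. So every $m\ne x$ which marks $\beta$ also marks $x\beta$. If moreover $\beta\in\Delta$ and $x$ does not mark $\beta$, then $x\beta\in\Delta$. The central step of the paper is the following.

\begin{prop}\label{key}
Let $\beta\in\Delta$ have support $K$ and be marked by $m\in S$.
\begin{itemize}
\item[(a)] If $K$ is non-spherical, then $H(r_\beta,m)=\varphi_K(\beta)$.
\item[(b)] The root $h(\beta):=H(r_\beta,m)$ does not depend on the marker $m$.
\item[(c)] If $x\in\Up(\beta)\setminus\{m\}$ and $x\beta\in\Delta$, then $h(x\beta)=xh(\beta)$.
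\end{itemize}
\end{prop}

Fix $\beta\in\Delta$, an $R$-root $\psi$ of $r_\beta$, and a finite connected set $X\subseteq\Up(\beta)$. For $x\in X$ and $f\in\cC'$ put
\begin{align*}
A&=\{w\in W_X\mid B(\beta,\gamma)>-1\text{ for all }\gamma\in\Phi_X^+\text{ with }w\gamma\notin\Phi^+\},\\
A_x&=\{w\in A\mid x\text{ marks }w\beta\},\\
\chi(f)&=\sum_{w\in A}(-1)^{\ell(w)}\sgn f(w\psi),
\end{align*}
where $\ell$ is the length with respect to $S$.

\begin{lemma}\label{sum}
\begin{itemize}
\item[(i)] $A$ is finite and contains $1$. The set $A\setminus A_x$ is a disjoint union of pairs $\{w,xw\}$ with $x\in\Up(w\beta)$.
\item[(ii)] For $1\ne w\in A$, the root $w\beta$ lies in $\Delta$, is higher than $\beta$, and is marked by all markers of $\beta$. Its support contains $\supp\beta$ and all letters of $w$.
\item[(iii)] For $f\in\cC'^x$ we have $\chi(f)=\sum_{w\in A_x}(-1)^{\ell(w)}\sgn f(w\psi)$. The function $\chi$ is constant on $\bigcup_{x\in X}\cC'^x$.
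\end{itemize}
\end{lemma}

\begin{proof}
There is $c>0$ with $B(\beta,\gamma)\le-c\hgt\gamma$ for all $\gamma\in\Phi_X^+$. So only finitely many $\gamma$ have $B(\beta,\gamma)>-1$. An element is determined by the positive roots which it makes negative, so $A$ is finite.

Let $w\in W_X$ and $x\in X$ with $\ell(xw)>\ell(w)$. The positive roots made negative by $xw$ are those made negative by $w$, together with $w^{-1}\alpha_x$. Also $B(w\beta,\alpha_x)=B(\beta,w^{-1}\alpha_x)<0$. Thus $xw\in A$ if and only if $w\in A\setminus A_x$, and $x$ does not mark $xw\beta$. This proves (i). Together with the remarks preceding Proposition \ref{key}, it gives (ii) by induction on $\ell(w)$.

If $x$ fixes $f$, the two terms of each pair $\{w,xw\}$ cancel. For $w\in A_x$ the group $\gen{x,r_{w\beta}}$ is infinite, so $\sgn f(w\psi)$ is constant on $\cC'^x$. Hence $\chi$ is constant on each $\cC'^x$. For adjacent $x,y$ these sets meet, and $X$ is connected.
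\end{proof}

\head{Proof of Proposition \ref{key}} Fix $m$ and $f\in\cC'^m$.

(a) Suppose that $\beta$ is a counterexample, so that $f(\psi)<0$ for $\psi=\varphi_K(\beta)$. By Lemma \ref{pos} we have $m\notin K$, so $m\in\Omega(K)$. Put $D=K\setminus\Up(\beta)$.

Suppose that no path in $\Up(\beta)$ joins $m$ to $K\setminus D$. By Lemmas \ref{shadow} and \ref{std}(iv), $W_{D\cup\{m\}}$ is finite and $\gen{W_D,r_\beta}$ is infinite. Then
\[
H(r_\beta,m)=H(r_\beta,W_{D\cup\{m\}})=H(r_\beta,W_D)=\varphi_K(\beta)
\]
by Lemma \ref{pos}, a contradiction.

So some finite connected $X\subseteq\Up(\beta)$ contains $m$ and an element $y\in K$. For $w\in A$ we have $w\psi=\varphi_{\supp w\beta}(w\beta)$. By Lemma \ref{pos}, the points of $\cC'^y$ are positive on $w\psi$ for all $w\in A_y$. So Lemma \ref{sum}(iii) gives $\chi(f)=\sum_{w\in A_y}(-1)^{\ell(w)}$. The same lemma with $R=S$ and $\psi=\beta$ gives $\sum_{w\in A}(-1)^{\ell(w)}=\sum_{w\in A_y}(-1)^{\ell(w)}$, because $m$ marks every $w\beta$. Subtracting, we obtain
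\[
\sum_{w\in A}(-1)^{\ell(w)}\bigl(1-\sgn f(w\psi)\bigr)=0.
\]
The term for $w=1$ is non-zero, so another term is non-zero. For that $w$, the root $w\beta$ is a higher counterexample with the same marker $m$.

Iterating, we get infinitely many counterexamples with nested supports. The union $L$ of the supports carries a positive frame $\varphi$, and $f\circ\varphi$ is negative on all these roots. If $L$ is finite, this contradicts positivity. If $L$ is infinite, one of the supports is indefinite, and Lemma \ref{almost} is contradicted.

(b) Fix a second element $m'\in S$ and $f'\in\cC'^{m'}$. A root $\beta\in\Delta$ marked by $m$ and $m'$ is a counterexample when $f$ and $f'$ have different signs on the $R$-roots of $r_\beta$. There are only finitely many such roots. If there are any, take one of greatest height. By (a) its support $K$ is spherical, so $m,m'\in\Omega(K)$. By (R3) there is a finite connected $X\subseteq\Omega(K)$ containing both. Now $\chi(f)=\chi(f')$, and the terms for $w=1$ differ. So the terms differ for some $w\ne1$, and $w\beta$ is a higher counterexample.

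(c) Fix $x\neq m$. If $\beta$ is a counterexample for $m$ and $x$, then $f$ and $xf$ have different signs on $\psi=h(\beta)$. So we can again take one of greatest height. If $K$ is non-spherical or $x$ marks $\beta$, then $K\cup\{x\}$ is non-spherical. In that case $h$ agrees with $\varphi_{K\cup\{x\}}$ on both $\beta$ and $x\beta$, by (a), (b) and Lemma \ref{pos}. Hence $K$ is spherical, $x$ does not mark $\beta$, and $m\in\Omega(K)$.

Suppose that $x\in K$ has no neighbour in $\Omega(K)$. By Lemma \ref{pendant}, some $g\in\cC'$ is fixed by $m$ and by $K\setminus\{x\}$. Let $\theta$ be the frame on $K$ with $\theta(\beta)=\psi$. Then $g(\theta\alpha_y)=0$ for $y\in K\setminus\{x\}$. So $g(\psi)$ and $g(x\psi)$ are both positive multiples of $g(\theta\alpha_x)$, and $\beta$ is not a counterexample.

Therefore, by (R3), some finite connected $X\subseteq\Up(\beta)$ contains $m$ and $x$. Take $g\in\cC'^x$. For $w\in A_x$, both $m$ and $x$ mark $w\beta$, so $\sgn g(w\psi)=\sgn f(w\psi)$ by (b). The equation $\chi(f)=\chi(g)$ becomes
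\[
\sum_{w\in A\setminus A_x}(-1)^{\ell(w)}\sgn f(w\psi)=0.
\]
A pair $\{w,xw\}$ as in Lemma \ref{sum}(i) makes a non-zero contribution exactly when $w\beta$ is a counterexample. The pair $\{1,x\}$ does so, and hence so does another pair. This contradicts the choice of $\beta$. \qed

\section{Choosing roots}

We can now establish the harder half of (A).

\begin{prop}\label{local}
Every finite subset of $S$ is conjugate to a subset of $R$.
\end{prop}

Call $s\in S$ {\sl exposed} if $m_{sm}=\infty$ for some $m\in S$. Call $\beta\in\Delta$ exposed if its support contains such an $s$. Then $m$ marks $\beta$, so $h(\beta)$ is defined.

\begin{lemma}\label{exposed}
Let $K$ be irreducible and 2-spherical, with an exposed element. There is a unique frame $\theta_K$ on $K$ which agrees with $h$ on all exposed roots in $\Phi_K^+$.
\end{lemma}

\begin{proof}
Uniqueness is clear, and it allows us to assume that $K$ is finite. Take a frame $\theta$ and write $h(\beta)=\varepsilon(\beta)\theta(\beta)$. We must show that $\varepsilon$ is constant. By Proposition \ref{key}(c), $\varepsilon(x\beta)=\varepsilon(\beta)$ for $x\in K\cap\Up(\beta)$. If $K$ is non-spherical, such steps lead to a root with support $K$, and Proposition \ref{key}(a) applies.

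If $K$ is spherical, such steps lead to the dominant root of the orbit. So $\varepsilon$ has a constant value $\varepsilon_O$ on the exposed roots of each $W_K$-orbit $O\subseteq\Phi_K$. Choose $s\in K$ and $m\in S$ with $m_{sm}=\infty$, and $f\in\cC'^m$. Let $v_O$ be the sum of the roots in $O$ with positive $\alpha_s$-coefficient. There are such roots, because $O$ spans $V_K$. Then $\sgn f(\theta v_O)=\varepsilon_O$. All $v_O$ lie on the line fixed by $W_{K\setminus\{s\}}$ and have positive $\alpha_s$-coefficient. So the signs $\varepsilon_O$ are equal.
\end{proof}

\begin{lemma}\label{glue}
Let $Y$ be a component of the set of elements of $S$ which are not exposed. The restriction of $\theta_{Y\cup\{s\}}$ to $V_Y$ is the same for all $s\in\Omega(Y)$.
\end{lemma}

\begin{proof}
Each $s\in\Omega(Y)$ is exposed, and $Y\cup\{s\}$ is irreducible and 2-spherical. Write $\theta_s$ for its frame. If $s,t\in\Omega(Y)$ are adjacent, then $\theta_s$ and $\theta_t$ are restrictions of $\theta_{Y\cup\{s,t\}}$. For spherical $Y$, condition (R3) finishes the proof.

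Let $W_Y$ be infinite, and let $s,t\in\Omega(Y)$ with $m_{st}=\infty$. There are infinitely many $\gamma\in\Phi_Y^+$ with $s,t\in\Up(\gamma)$. For infinite $Y$, take roots with larger and larger supports. For finite $Y$, a root with support $Y$ can be raised indefinitely, by the first assertion of Lemma \ref{shadow}.

Choose $f\in\cC'^s$ and $g\in\cC'^t$. For each such $\gamma$, the root $s\gamma$ is exposed and marked by $t$. So $g(\theta_s(s\gamma))>0$, that is, $(sg)(\theta_s\gamma)>0$. Likewise $(tf)(\theta_t\gamma)>0$. The points $sg$ and $tf$ have the same sign on almost all roots. Hence $\theta_s$ and $\theta_t$ cannot be opposite on $V_Y$.
\end{proof}

\head{Proof of Proposition \ref{local}} For exposed $s$ put $a_s=h(\alpha_s)$. On each set $Y$ as in Lemma \ref{glue}, define the $a_s$ by the frame found there, or by any frame if $\Omega(Y)=\emptyset$. If $m_{st}=\infty$, then $a_s=H(s,t)$ by Proposition \ref{key}(b). If $3\le m_{st}<\infty$, then $a_s$ and $a_t$ come from a common frame, by Lemmas \ref{exposed} and \ref{glue}. If $m_{st}=2$, they are orthogonal. So Proposition \ref{cited}(ii) applies to every finite $F\subseteq S$.

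Let $J\subseteq S$ be finite. Choose a finite $Q\subseteq R$ with $J\subseteq\gen Q$, and a finite $F\subseteq S$ with $J\subseteq F$ and $Q\subseteq W_F$. Then $Q\subseteq R(W_F)$, and $J=uJ'u^{-1}$ for some $J'\subseteq R(W_F)$ and $u\in W_F$. Let $\ell'$ be the length with respect to $R(W_F)$, and let $d$ be the shortest element of $\gen Qu$. For $j\in J'$ the element $r=djd^{-1}$ lies in $\gen Q$, so
\[
\ell'(r)+\ell'(d)=\ell'(rd)=\ell'(dj)\le\ell'(d)+1.
\]
Hence $dJ'd^{-1}\subseteq Q\subseteq R$. \qed

\section{Proof of the main result}

Part (A) follows from Propositions \ref{nec} and \ref{local}. Proposition \ref{nec} also gives the necessity in (B). It remains to prove the following.

\begin{prop}
If (R1)--(R5) hold, then every Coxeter generating set $R$ of $W$ is conjugate to $S$.
\end{prop}

\begin{proof}
By (R5), $S$ has finitely many components. It suffices to conjugate each component $L$ into $R$ by an element of $W_L$. Indeed, a conjugate of $S$ then lies in $R$, and no proper subset of $R$ generates $W$. For finite $L$ we use Proposition \ref{local}.

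Let $L$ be infinite. It has a finite non-spherical subset, since otherwise each vertex of its diagram would lie on at most three edges and $X=L$ would violate (R5). So every finite subset of $L$ lies in an indefinite set $J\subseteq L$. Each such $J$ is conjugate into $R$, and therefore has a positive frame. By uniqueness these combine to a positive frame $\varphi$ on $L$. Put
\[
N=\{\beta\in\Phi_L^+\mid\hgt'(\varphi\beta)<0\},\qquad X=\bigcup_{\beta\in N}\supp\beta .
\]
By Lemma \ref{almost}, for every indefinite $J\subseteq L$ almost all elements of $X$ lie in $J^\perp$. So each element of $S$ commutes with almost all elements of $X$. By (R5) the set $X$ is finite. As $\varphi$ is positive, $N$ is finite too.

Thus $\hgt'\circ\varphi$ lies in the cone of $(W_L,L)$, and it vanishes on no root. So there is $w\in W_L$ such that $\varphi(w\beta)$ is a positive $R$-root for every $\beta\in\Phi_L^+$. These are all the positive $R$-roots of reflections in $W_L$. For $s\in L$, the element $wsw^{-1}$ makes exactly one of them negative, and it fixes the roots of all reflections outside $W_L$. Its length with respect to $R$ is therefore $1$. Hence $wLw^{-1}\subseteq R$.
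\end{proof}

\end{document}
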